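\documentclass{amsart}
\usepackage{amssymb}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\TT{{\mathbb T}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\ord{\operatorname{ord}}
\def\dist{\operatorname{dist}}
\def\Res{\operatorname{Res}}
\def\CT{\operatorname{CT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The common mirror family of Pfaffian double mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd $n$ and every rank, we construct one pencil of Calabi-Yau varieties which is mirror, in the sense of periods, to both members of a dual pair of Calabi-Yau linear sections of Pfaffian varieties. The pencil lies in the moduli space of $n$-gons in a spinor variety.
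\end{abstract}

\maketitle

\section{Introduction}

Two families of Calabi-Yau varieties are called double mirrors if a single family is mirror to both of them. Equalities of Hodge numbers and equivalences of derived categories are expected consequences of this relation. They are often easier to prove than the relation itself, since one can state them without knowing the mirror.

\medskip
The basic example is due to R\o dland \cite{Rodland}. He computed the Picard-Fuchs equation of a candidate mirror of the Pfaffian Calabi-Yau threefold in $\PP^6$ and found that it has two points of maximally unipotent monodromy. At the second point it is the equation that \cite{BCKS} attaches to a linear section of the Grassmannian $G(2,7)$.

\medskip
The example belongs to a series. Let $V$ be a complex vector space of odd dimension $n=2k+2k'+1$, with $k,k'\geq 1$. A generic subspace $W\subset\Lambda^2V^\vee$ of dimension $nk$ defines linear sections $X_W$ and $Y_W$ of the dual varieties of skew forms of rank at most $2k$ and at most $2k'$. They are Calabi-Yau varieties of dimension $2kk'-1$, in general singular. Borisov and Libgober \cite[Section 7]{BL} conjectured that $X_W$ and $Y_W$ are double mirrors and proved that their stringy Hodge numbers agree, see also \cite{Han}. Rennemo and Segal \cite{RS} proved that their noncommutative resolutions are derived equivalent, as suggested by \cite{Kuznetsov,Hori}.

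\medskip
As far as we know, the mirror family itself has been missing. For $k=1$ there is the construction of \cite{BCKS}, and its comparison with the Pfaffian side for $n>7$ is among the problems posed in \cite{BL}. For general $k$, Gu and Sharpe \cite{GuS} propose a Landau-Ginzburg orbifold of much larger dimension. In this paper we construct a mirror family of Calabi-Yau varieties for all $n$ and $k$, and prove the conjecture of \cite{BL} in R\o dland's original sense, as a statement about periods.

\medskip
The family is easy to describe. Consider closed chains $L_1,\ldots,L_n$ of maximal isotropic subspaces of $\CC^{2k+1}$ in which neighbors meet in codimension at most one. Let $\tau$ be the pairing of pure spinors. On the quotient of the space of chains by $SO(2k+1)$ we take the function
$$
f=\mathrm{const}\cdot\prod_{i\in\ZZ/n}\frac{\tau(L_i,L_{i+k+1})}{\tau(L_i,L_{i+k})},
$$
and we let $Z_z$ be the closure of $\{f=1/z\}$. We denote by $\varphi_k$ and $\varphi_{k'}$ the hypergeometric series that the Hori-Vafa formula assigns to $X_W$ and $Y_W$, see Definition \ref{def.phi}.

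\bigskip
{\bf Theorem \ref{main}.}
For general $z$, the variety $Z_z$ has dimension $2kk'-1$, canonical singularities and trivial canonical class. The Picard-Fuchs equation of its volume form is irreducible. It has the solution $\varphi_k(z)$ at $z=0$ and the solution $z'\varphi_{k'}(z')$ at $z=\infty$, where $zz'=(-1)^{kk'}$.

\bigskip
The monodromy at the two ends reflects the formula of \cite{BL} for the stringy $E$-functions of the ambient Pfaffian varieties.

\bigskip
{\bf Theorem \ref{main.mon}.}
At both $z=0$ and $z=\infty$ the monodromy is unipotent. It has one Jordan block of size $2kk'-4|\rho|$ for each partition $\rho$ in a $k\times k'$ rectangle for which this number is positive. In particular, both points are maximally unipotent.

\bigskip
We do not compute the full stringy Hodge diamond of $Z_z$. We also take the Hori-Vafa series as given, and do not derive it from Gromov-Witten theory.

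\medskip
Section \ref{sec.def} contains the definitions and precise statements. In Section \ref{sec.pol} we show that $Z_z$ is an anticanonical divisor in the moduli space of chains. The key step is in Section \ref{sec.LG}: the product of this moduli space with a torus is birational to a toric Landau-Ginzburg model built from oscillating tableaux. In Section \ref{sec.CY} we deduce the Calabi-Yau property and find the period at $z=0$, using a constant term identity whose proof is placed in the Appendix. Section \ref{sec.PF} passes from $z=0$ to $z=\infty$ by means of a difference equation. Section \ref{sec.last} lists open questions.

\section{Pfaffian double mirrors and their periods}\label{sec.def}

Throughout the paper
$$
n=2m+1,\qquad m=k+k',\qquad \nu=2kk',\qquad \epsilon_j=(-1)^{j(j+1)/2},
$$
with $k,k'\geq1$. As in \cite{BL}, we write $Pf(2k,V)\subset\PP\Lambda^2V^\vee$ for the variety of forms of rank at most $2k$. Let $W\subset\Lambda^2V^\vee$ be generic of dimension $nk$.
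\begin{itemize}
\item $X_W$ is the intersection of $Pf(2k,V^\vee)$ with $\PP W^\perp$.
\item $Y_W$ is the intersection of $Pf(2k',V)$ with $\PP W$.
\end{itemize}
Both have dimension $\nu-1$. Since $\dim W^\perp=nk'$, the two families are exchanged when $k$ is replaced by $k'$.

\medskip
The variety $Pf(2k,V^\vee)$ is the quotient of $\operatorname{Hom}(\CC^{2k},V)$ by the group of symplectic similitudes. The abelianization formula of Hori and Vafa \cite{HV}, applied to a section of this quotient by $nk$ hyperplanes, gives the following series. We write the sum over cocharacters, weighted by the Weyl denominator, as a determinant.

\begin{definition}\label{def.phi}
For $d\geq0$ consider the odd functions
$$
g_{a,d}(\varepsilon)=\sum_{j=0}^d\frac{(j-\frac d2+\varepsilon)^{2a-1}}{\Gamma(1+j+\varepsilon)^n\,\Gamma(1+d-j-\varepsilon)^n}.
$$
Let $\Delta_d$ be the $k\times k$ determinant whose $(a,b)$ entry is the coefficient of $\varepsilon^{2b-1}$ in $g_{a,d}$. The \emph{fundamental period} of $X_W$ is
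$$
\varphi_k(z)=\sum_{d\geq0}c_dz^d,\qquad c_d=\epsilon_k^d\,(d!)^{nk}\Delta_d.
$$
The fundamental period of $Y_W$ is $\varphi_{k'}$.
\end{definition}

\begin{remark}
For $n=7$ we get R\o dland's series $1+5z+\cdots$ and $1+17z+\cdots$. The relation of $\varphi_k$ to Gromov-Witten invariants is proved in \cite{BCK} for $k=1$ and in \cite{Tjotta} for $n=7$.
\end{remark}

Let $E=\CC^{2k+1}$ carry a nondegenerate symmetric form $(\,,\,)$, and let $G=SO(E)$ be the Langlands dual of $Sp(2k)$. The spinor variety $S$ of $k$-dimensional isotropic subspaces of $E$ has dimension $k(k+1)/2$ and canonical class $\cO(-2k)$. We put $\dist(L,L')=k-\dim(L\cap L')$. The pairing of spinors is a section $\tau$ of $\cO(1,1)$ on $S\times S$ that vanishes exactly where $L\cap L'\neq0$.

\begin{definition}
The variety of \emph{polygons} $\cC\subset S^n$ consists of the sequences $(L_i)_{i\in\ZZ/n}$ with $\dist(L_i,L_{i+1})\leq1$ for all $i$. We write $\tau_{i,j}=\tau(L_i,L_j)$. The products $P_j=\prod_i\tau_{i,i+j}$ are invariant sections of $\cO(2,\ldots,2)$, and $\overline U=\cC/\!/G$ denotes the quotient with respect to this bundle. We put
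$$
f=\kappa P_{k+1}/P_k,\qquad Z_z=\{P_k=z\kappa P_{k+1}\}\subset\overline U,
$$
where the constant $\kappa\neq0$ is fixed in Theorem \ref{chart}.
\end{definition}

In Section \ref{sec.pol} we define a rational volume form $\omega$ on $\overline U$. By a \emph{period} we mean an integral of $\Omega_z=\Res\frac{\omega}{1-zf}$ over a flat family of cycles with complex coefficients on resolutions of the $Z_z$.

\begin{theorem}\label{main}
{\rm (a)} For general $z$, the variety $Z_z$ is irreducible of dimension $\nu-1$ and has canonical Gorenstein singularities. The form $\Omega_z$ trivializes its canonical class.

{\rm (b)} The series $\varphi_k(z)$ is a period near $z=0$.

{\rm (c)} The Picard-Fuchs equation of $\Omega_z$ is irreducible. The series $z'\varphi_{k'}(z')$ with $z'=(-1)^{kk'}/z$ is a period near $z=\infty$.
\end{theorem}

\begin{theorem}\label{main.mon}
The monodromy of the Picard-Fuchs equation is unipotent at $z=0$ and at $z=\infty$. At each of these points, the sizes of its Jordan blocks are the positive numbers among $\nu-4|\rho|$, where $\rho$ runs over the partitions in a $k\times k'$ rectangle.
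\end{theorem}

The proofs are completed in Sections \ref{sec.CY} and \ref{sec.PF}.

\begin{remark}\label{rem.hodge}
It is shown in \cite{BL} that
$$
E_{st}(Pf(2k,V))=\frac{(uv)^{nk}-1}{uv-1}\sum_{\rho}(uv)^{2|\rho|},
$$
with $\rho$ as above. By Theorem \ref{main.mon}, for $p<kk'$ the weight $2p$ piece of the monodromy filtration, centered at $\nu-1$, has dimension $\#\{\rho:2|\rho|\leq p\}$. This is the number $h^{p,p}_{st}$ of either ambient Pfaffian variety.
\end{remark}

\begin{remark}
For $k=1$ the function $f$ is a multiple of $\prod(x_i-x_{i+2})/(x_i-x_{i+1})$ on $M_{0,n}$, one of the functions in Brown's cellular integrals \cite{Brown}. For $k=2$ general polygons are Lagrangian configurations in $\CC^4$ in the sense of \cite{CO}.
\end{remark}

\section{Polygons in spinor varieties}\label{sec.pol}

In this section we calculate the canonical classes of $\cC$ and $\overline U$.

\begin{proposition}\label{polygons}
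The variety $\cC$ is an irreducible normal local complete intersection of dimension $nk$ with canonical class $\cO(-2,\ldots,-2)$. The $2n$ sections $\tau_{i,i+k}$ and $\tau_{i,i+k+1}$ cut out distinct prime divisors, each with multiplicity one.
\end{proposition}

\begin{proof}
The subspaces $L'$ with $\dist(L,L')\leq1$, which we call the neighbors of $L$, form a linear $\PP^k\subset S$. Thus the pairs of neighbors form a smooth variety with canonical class $\cO(-k-1,-k-1)$, and every component of $\cC$ has dimension at least $nk$.

\smallskip
Suppose that $\dist(L_0,L)=j$. A neighbor of $L$ is at distance at most $j$ from $L_0$ if and only if it contains $L\cap L_0$. Such neighbors form a $\PP^j$, and those at distance $j-1$ form a hyperplane in it. We stratify $\cC$ by the walk $d_i=\dist(L_0,L_i)$, $0\leq i\leq n$. Give a step $j\to j+1$ the cost $0$, a step $j\to j$ the cost $k-j$, and a step $j\to j-1$ the cost $k-j+1$. Each stratum is then irreducible, of dimension $nk+k(k+1)/2$ minus the total cost.

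\smallskip
If the maximum of the walk is $k-r$ with $r\geq1$, then the walk descends from each of the heights $1,\ldots,k-r$. Apart from these descents and the matching ascents it has $n-2k+2r$ steps, of average cost at least $(r+1)/2$. So the stratum has dimension at most $nk-(r+1)(n-2k+r)/2\leq nk-4$.

\smallskip
If the maximum is $k$, then the dimension is at most $nk$, with equality only for $d_i=\min(i,n-i,k)$. The dimension is $nk-1$ if the walk either pauses once at height $k-1$ or makes one additional descent from $k$, and has no other extra cost. There is one such walk for each $j$ with $k\leq j\leq n-k$, and $j$ is the only index in this range for which $d_j<k$. Consequently $\cC$ is an irreducible local complete intersection, and the zero set of each of these $\tau_{0,j}$ is irreducible. Adjunction gives the canonical class, because $2k-2(k+1)=-2$.

\smallskip
Near a point with $d_j=k$, the scheme $\cC$ is the fiber product of two smooth varieties of open chains over the open $G$-orbit in $S\times S$. Hence it is smooth there, and so $\cC$ is normal. Finally, the vertex $L_i$ of a general polygon can be moved along a line in $S$ with the other vertices fixed. This gives a curve in the smooth locus of $\cC$ on which $\tau_{a,b}$ has degree one if $i\in\{a,b\}$, and degree zero otherwise. The last statement follows.
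\end{proof}

Let $U\subset\cC$ be the set where $P_k\neq0$. For a polygon in $U$, a dimension count shows that $L_i,\ldots,L_{i+k}$ all lie in $L_i\oplus L_{i+k}$. We choose a vector $e_i$ orthogonal to this sum with $(e_i,e_i)=\frac12$. As $L_i^\perp/L_i$ is a line, the signs can be chosen so that
$$
v_i=e_i-e_{i-1}\in L_i\qquad(i\in\ZZ).
$$
The sequence $(e_i)$ is unique up to an overall sign, and $e_{i+n}=\pm e_i$. The vector $v_i$ is isotropic and orthogonal to $L_i,\ldots,L_{i+k-1}$, so it lies on the line $\ell_i=L_i\cap\cdots\cap L_{i+k-1}$. The space $L_{i+k}$ contains $\ell_{i+1},\ldots,\ell_{i+k}$ and does not contain $\ell_i$. Therefore
\begin{equation}\label{lines}
L_i=\ell_{i-k+1}\oplus\cdots\oplus\ell_i,\qquad(\ell_i,\ell_{i+k})\neq0.
\end{equation}

\begin{lemma}\label{vv}
On $U$ the vector $v_i$ vanishes exactly where $\tau_{i-1,i+k}$ does, and the function $\prod_{i=1}^n(v_i,v_{i+k})$ is a nonzero constant times $(P_{k+1}/P_k)^2$. Stabilizers in $G$ are finite where $P_kP_{k+1}\neq0$, and also at a general point of any divisor on $\cC$.
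\end{lemma}

\begin{proof}
Let $K=L_{i+k-1}\cap L_{i+k}$. Choose $p\in\ell_i$ and $q\in L_{i-1}\cap K^\perp$ with $(p,q)=1$. Then $L_{i+k}$ is spanned by $K$ and a vector $q+ye_{i-1}-\frac14y^2p$. The section $\tau_{i-1,i+k}$ is $y$ times a unit, and $v_i=-\frac12yp$. By \eqref{lines}, the ratio of the two functions in the statement is a unit on $U$. It is invariant under cyclic shifts, so its divisor on $\cC$ is a multiple of the divisor of $P_k$. This multiple must be zero.

\smallskip
If at most one of the $2n$ factors of $P_kP_{k+1}$ vanishes, then there is a $j$ such that $e_{j-k},\ldots,e_j$ are defined and their differences form a basis of $L_j$. The identity component of the stabilizer fixes these vectors and preserves $L_{j+k}$, so it is trivial.
\end{proof}

In particular, the points with $P_kP_{k+1}\neq0$ are stable, and $\overline U$ is a normal projective variety of dimension $nk-k(2k+1)=\nu$. We regard $1/P_k$ as an invariant rational volume form on $\cC$. Its contraction with a basis of the Lie algebra of $G$ descends to a rational volume form on $\overline U$, which we call $\omega$.

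\begin{proposition}\label{antican}
For general $z$, the divisor of $\omega/(1-zf)$ on $\overline U$ is $-Z_z$.
\end{proposition}

\begin{proof}
A prime divisor $B\subset\overline U$ is dominated by an invariant prime divisor $B'$ of the semistable locus, with some ramification index $r$. By Lemma \ref{vv}, contraction does not change the order of a form along $B'$. Therefore
$$
r\Big(\ord_B\frac{\omega}{1-zf}+1\Big)=1-\ord_{B'}(P_k-z\kappa P_{k+1}).
$$
The pencil on $\cC$ has no fixed components, so its general member is reduced. The right side is thus $0$ if $B\subseteq Z_z$, and $1$ otherwise.
\end{proof}

\section{Landau-Ginzburg models of Pfaffian varieties}\label{sec.LG}

Let $\TT$ be the torus with coordinates
$$
\lambda_l(b),\quad1\leq l\leq\min(b,n-b,k),\qquad\quad\mu_l(b),\quad1\leq l\leq\min(b,n-1-b,k).
$$
Its dimension is $N=k(n-k)+k(n-1-k)=nk+\nu$. We denote by $|\lambda(b)|$ and $|\mu(b)|$ the products of the coordinates with a given $b$. We use the convention that $\lambda_{k+1}(b)=\frac12$ for $k\leq b\leq n-k$, and that the other undefined $\lambda_l(b)$ are zero. Define
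$$
\Phi=\sum_{b,l}\Big(\frac{\mu_l(b)}{\lambda_l(b)}+\frac{\mu_l(b)}{\lambda_l(b+1)}+\frac{\lambda_{l+1}(b)+\lambda_{l+1}(b+1)}{\mu_l(b)}\Big),\qquad h=\prod_b\frac{|\mu(b)|}{|\lambda(b)|},
$$
where the sum has one term for each coordinate $\mu_l(b)$. If $\lambda_l(b)$ and $\mu_l(b)$ are given the degrees $2l-2k-2$ and $2l-2k-1$, then $\Phi$ has degree $1$ and $h$ has degree $nk$. These definitions and the next lemma make sense for any $n>2k$, even or odd.

\begin{lemma}\label{cone}
Let $w\neq0$ be a real linear function on the character lattice of $\TT$ that is nonnegative on all monomials of $\Phi$. Then $w(h)>0$.
\end{lemma}

\begin{proof}
The assumption says that the values of $-w$ on the coordinates form partitions with real parts, such that $\mu(b)$ is obtained from each of $\lambda(b)$ and $\lambda(b+1)$ by removing a horizontal strip. In other words, they form an oscillating tableau. The total size of the strips is $2w(h)$. If it is zero, then all the partitions equal the empty partition $\lambda(0)$.
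\end{proof}

\begin{theorem}\label{chart}
Let $t_{j,i}$, for $1\leq j\leq k$ and $i\in\ZZ/n$, be the coordinates on $(\CC^*)^{nk}$. There are a constant $\kappa\neq0$ and a birational map $\overline U\times(\CC^*)^{nk}\dashrightarrow\TT$ under which
$$
\Phi=\sum t_{j,i},\qquad h=f^{-1}\prod t_{j,i}.
$$
\end{theorem}

The proof realizes both sides as a space of configurations of decorated flags. It is modeled on the potentials of Goncharov and Shen \cite{GS}, although our consecutive flags are not in general position.

\begin{proof}
Given a general polygon and general $t$, we define
$$
u_i^{k+1}=e_i,\qquad u_i^j=(u_i^{j+1}-u_{i-1}^{j+1})/t_{j,i}\qquad(j=k,\ldots,1).
$$
The vector $u_i^j$ is orthogonal to $L_i,\ldots,L_{i+j-1}$, and for $j\leq k$ it lies in all of them. The spaces
$$
F_b^j=\langle u_b^1,\ldots,u_b^j\rangle=\langle u^j_{b-j+1},\ldots,u_b^j\rangle\qquad(j\leq k)
$$
form a complete flag in $L_b$ by \eqref{lines}, and
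\begin{equation}\label{cong}
u_i^j\equiv u_b^j\mod F_b^{j-1}\qquad\text{for }b-j<i\leq b,\quad j\leq k+1.
\end{equation}
For $j<k$ we have $(u_i^j,u_{i+j}^j)=-(u_{i-1}^{j+1},u_{i+j}^{j+1})/(t_{j,i}t_{j,i+j})$. Since $u_i^k=v_i/t_{k,i}$, all these pairings are nonzero, and
\begin{equation}\label{proda}
\prod_{b=0}^{n-1}(u_b^1,u_{b+1}^1)=\pm\prod_{i=1}^n(v_i,v_{i+k})\Big/\prod t_{j,i}^2.
\end{equation}

\smallskip
Let $A_b$ be the sequence $(u_b^1,\ldots,u_b^{k+1})$, taken up to adding to each vector a combination of the preceding ones. For a fixed $b$ we abbreviate $x=u_b^1$, $x'=u_{b+1}^1$ and $w_j=u_b^{j+1}$. By \eqref{cong},
$$
A_b=(x,w_1,\ldots,w_k),\qquad A_{b+1}=(x',w_1,\ldots,w_k).
$$
Write $[y_1,\ldots,y_l]=\det\big((u_0^i,y_j)\big)_{i,j\leq l}$, and let
$$
\Lambda_l(b)=[x,w_1,\ldots,w_{l-1}],\qquad M_l(b)=[w_1,\ldots,w_l],\qquad\Lambda_0=M_0=1.
$$
The map to $\TT$ is given by
\begin{equation}\label{coords}
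\lambda_l(b)=(-1)^{b-k}\frac{\Lambda_l(b)}{\Lambda_{l-1}(b)},\qquad\mu_l(b)=(-1)^{b-k}\frac{M_l(b)}{M_{l-1}(b)}.
\end{equation}
Reversing the polygon and replacing $t_{j,i}$ by $-t_{j,1-j-i}$ replaces $A_b$ by $A_{-b}$. So in Step 1 it suffices to treat $b<n-k$.

\smallskip
\emph{Step 1. Passing from $A_b$ to $A_{b+1}$.}
Let $1\leq b<n-k$ and $r=\min(b,k)$. The pairing between $F_0^r$ and $F_b^r$ is perfect. For $b\geq k$ this says that $L_0\cap L_b=0$, and for $b<k$ the pairing is triangular in the bases formed by the $u_i^b$. The parameters $t_{j,i}$ with $j\leq r$ and $-j<i\leq0$ affect neither the space $F_0^r$ nor the vectors $x,w_j$. They move the flag $F_0^\bullet$ through a dense set of flags in $F_0^r$. Indeed, they rescale the basis $u^j_{1-j},\ldots,u_0^j$ of $F_0^j$ arbitrarily, and $F_0^{j-1}$ is the hyperplane where the coordinates in this basis add up to zero. It follows that $\Lambda_l(b)\neq0$ for $l\leq r$. The same holds for $M_l(b)$, provided that $M_r(b)\neq0$.

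\smallskip
Let $E'=(F_0^r+F_b^r)^\perp$. We represent $A_b$ by vectors $p_1,\ldots,p_{k+1}$ such that $(u_0^i,p_j)=0$ for $i<j\leq r$ and $p_j\in E'$ for $j>r$. If $b<k$, then by \eqref{cong} we may take $p_j=u_0^j$ for $j>r$. Put $a=(x,x')$ and write
$$
x'=a\Big(\sum_{j\leq r}\eta_jp_j+y+q\Big),\quad y\in F_0^r,\quad q\in E',\qquad\xi_j=(x',p_j)/a.
$$
Since the $w_j$ are orthogonal to $x'$, we may replace them by $p_{j+1}-\xi_{j+1}p_1$. For $l\leq r$ this gives
\begin{equation}\label{step}
M_l(b)=\pm\xi_{l+1}\Lambda_l(b),\qquad\Lambda_l(b+1)=a\Lambda_l(b)\sum_{j\leq l}\xi_j\eta_j.
\end{equation}
As $x'$ is isotropic, we also have $(q,q)=-2\sum_{j\leq r}\xi_j\eta_j$.

\smallskip
If $b<k$, then expansion along the last row gives $\Lambda_{b+1}(b+1)=\pm a\xi_{b+1}M_b(b)$. If $b\geq k$, then $q=2\xi_{k+1}p_{k+1}$, so $\sum_{j\leq k}\xi_j\eta_j=-\xi_{k+1}^2$ and
$$
\Lambda_k(b+1)=-a\xi_{k+1}^2\Lambda_k(b),\qquad\Lambda_{k+1}(b+1)=a\xi_{k+1}^2\Lambda_{k+1}(b).
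$$
Moreover, $\Lambda_{k+1}(k)/\Lambda_k(k)=(e_0,e_k)=\frac12$. So \eqref{coords} agrees with our convention $\lambda_{k+1}(b)=\frac12$. In both cases we see that $M_r(b)\neq0$ and that
\begin{equation}\label{aform}
a=\pm|\lambda(b)|\,|\lambda(b+1)|/|\mu(b)|^2.
\end{equation}
This formula is also true for $b=0$. We multiply it over all $b$, and compare with \eqref{proda} and Lemma \ref{vv}. The square of $h^{-1}\prod t_{j,i}$ turns out to be a nonzero constant times $(P_{k+1}/P_k)^2$. This defines $\kappa$ and proves the formula for $h$.

\smallskip
\emph{Step 2. Birationality.}
We claim that the point of $\TT$ determines $(A_0,\ldots,A_{n-k})$ up to $O(E)$. The pair $(A_0,A_1)$ is determined by $\lambda_1(1)$, by Witt's theorem. Given $A_0,\ldots,A_b$, the equations \eqref{step} and \eqref{aform} determine $a$, the $\eta_j$, the vector $y$, and the numbers $(q,q)$ and $(q,p_{r+1})\neq0$. For $b\geq k$ these determine $x'$. For $b<k$ they determine $q$ up to an isometry of $E'$ that fixes $p_{r+1}$ and acts trivially on $p_{r+1}^\perp/p_{r+1}$. Such an isometry preserves $A_0,\ldots,A_b$, by \eqref{cong} and because $F_i^b\subset F_0^b+F_b^b$ for $0\leq i\leq b$. This proves the claim.

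\smallskip
By symmetry, $(A_k,\ldots,A_n)$ is determined as well. The two sequences share $A_k$ and $A_n=\pm A_0$, whose common stabilizer is trivial. So the whole sequence is determined up to $O(E)$. From it we recover the $L_i$, then the $e_i$, and then the $t_{j,i}$ by descending induction on $j$. Thus \eqref{coords} is a generically injective map between varieties of the same dimension.

\smallskip
\emph{Step 3. The potential.}
Fix $l\leq k$. For $l\leq b\leq n-l$, let $\alpha_b(y)$ be the result of replacing $u_b^l$ by $y$ in the determinant $\Lambda_l(b)$, divided by $\Lambda_l(b)$. Define $\beta_b(y)$ in the same way by replacing $u_0^l$. The form $\alpha_b$ vanishes on $F_b^{l-1}+L_0^\perp$, and $\beta_b$ vanishes on $F_0^{l-1}+L_b^\perp$. The definition of $u_i^l$ and \eqref{cong} give
\begin{gather*}
t_{l,b}=\alpha_b(u_b^{l+1})-\alpha_b(u_{b-1}^{l+1}),\qquad\alpha_l(u_{l-1}^{l+1})=\sum_{0<i<l}t_{l,i},\qquad\alpha_{n-l}(u_{n-l}^{l+1})=0,\\
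\beta_l(u_0^{l+1})=0,\qquad\beta_{n-l}(u_0^{l+1})=\sum_{-l<i\leq0}t_{l,i}.
\end{gather*}
Consequently
\begin{equation}\label{tele}
\sum_{i\in\ZZ/n}t_{l,i}=\sum_{b=l}^{n-l-1}\Big((\alpha_b-\alpha_{b+1})(u_b^{l+1})+(\beta_{b+1}-\beta_b)(u_0^{l+1})\Big).
\end{equation}
By the three-term Pl\"ucker relation and the Desnanot-Jacobi identity respectively, the expressions
$$
\alpha_b(w_l)-\frac{M_l(b)\Lambda_{l-1}(b)}{M_{l-1}(b)\Lambda_l(b)},\qquad\beta_b(u_0^{l+1})+\frac{M_{l-1}(b)\Lambda_{l+1}(b)}{M_l(b)\Lambda_l(b)}
$$
do not depend on $x$. So they are unchanged when $x$ is replaced by $x'$. For $l<k$ we also have $\Lambda_{l+1}(l)=\Lambda_{l+1}(n-l)=0$. With the signs of \eqref{coords}, the $b$-th term of \eqref{tele} is therefore the $(b,l)$ term of $\Phi$.
\end{proof}

\section{The Calabi-Yau property and the first period}\label{sec.CY}

Let $\omega_\TT$ and $\omega_t$ be the invariant volume forms on $\TT$ and $(\CC^*)^{nk}$. We compare them without calculating a Jacobian.

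\begin{lemma}\label{poles}
Let $B$ be a prime divisor on a normal variety with a dominant rational map to $\overline U\times(\CC^*)^{nk}$. The pullback of $\omega_\TT$ has at most a simple pole along $B$. If it has a pole and all $t_{j,i}$ are units along $B$, then $\ord_Bf<0$.
\end{lemma}

\begin{proof}
The first statement holds for any product of logarithmic differentials. Suppose that there is a pole. Then the restriction $w$ of $\ord_B$ to characters is nonzero. Choose a basis $x_1,\ldots,x_N$ of characters with $w(x_i)=0$ for $i\geq2$. The residue along $B$ is nonzero, so $x_2,\ldots,x_N$ are algebraically independent on $B$. Hence $\ord_B\Phi$ is the minimum of $w$ on the monomials of $\Phi$. It is nonnegative, because $\Phi=\sum t_{j,i}$. By Lemma \ref{cone} we get $\ord_Bf=-w(h)<0$.
\end{proof}

\begin{proposition}\label{forms}
The form $\omega_\TT$ is a nonzero constant multiple of $\omega\wedge\omega_t$.
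\end{proposition}

\begin{proof}
Their ratio is an invariant rational function on $\cC\times(\PP^1)^{nk}$. The pullback of $\omega\wedge\omega_t$ has simple poles along $P_k=0$ and $t_{j,i}=0,\infty$, and has order zero along all other invariant prime divisors. Along the latter $f$ is regular, so $\omega_\TT$ is regular by Lemma \ref{poles}. Thus the ratio has no poles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\widetilde U\to\overline U$ be a log resolution on which $f$ is a morphism to $\PP^1$. Let $\widetilde Z_z$ be its fiber over a general point $1/z$. For a prime divisor $B\subset\widetilde U$ we apply Lemma \ref{poles} to $B\times(\CC^*)^{nk}$. We find that $\ord_B\omega\geq-1$, with equality only if $f$ has a pole along $B$. Therefore $\omega/(1-zf)$ is regular on $\widetilde U$ away from the smooth divisor $\widetilde Z_z$.

\smallskip
Together with Proposition \ref{antican}, this shows that the pair $(\overline U,Z_z)$ is purely log terminal. So $Z_z$ is normal \cite[Proposition 5.51]{KM}. It is connected because it is ample. The residue $\Omega_z$ is holomorphic on the resolution $\widetilde Z_z$. By adjunction, its divisor on $Z_z$ is minus the different, and the different is effective. Hence this divisor is zero and the singularities are canonical.
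\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We use Proposition \ref{app.main}, which evaluates the constant term
$$
\CT(\Phi^{nkd}h^{-d})=\frac{(nkd)!}{(d!)^{nk}}\,c_d.
$$
Choose rationally independent real numbers $w_1,\ldots,w_N$, and consider the compact torus $\{|x_i|=\varepsilon^{w_i}\}\subset\TT$. As $\varepsilon\to0$, any fixed Laurent polynomial is dominated on it by one monomial. For small $\varepsilon$ this torus therefore lies where the map to $\widetilde U\times(\CC^*)^{nk}$ is an isomorphism and where $f$ and $\omega$ are regular. Its projection to $\widetilde U$ lies in a small ball around the center of the monomial valuation $w$.

\smallskip
Let $\gamma$ be the K\"unneth component of this cycle along the compact torus in $(\CC^*)^{nk}$. It is a $\nu$-cycle in the part of the ball where $f$ and $\omega$ are regular. By Theorem \ref{chart},
$$
\Phi^{nkd}h^{-d}=f^d\Big(\sum t_{j,i}\Big)^{nkd}\prod t_{j,i}^{-d},
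$$
and the constant term of the right side in $t$ is $f^d(nkd)!/(d!)^{nk}$. By Proposition \ref{forms}, we get $\int_\gamma f^d\omega=Cc_d$ with $C\neq0$ independent of $d$. So for small $z$
$$
C\varphi_k(z)=\int_\gamma\frac{\omega}{1-zf}.
$$
The cycle $\gamma$ bounds in $\widetilde U$. In the complement of $\widetilde Z_z$ it is thus homologous to the tube over a cycle in $\widetilde Z_z$, and the integral is a period.
\end{proof}

\section{Comparison of Picard-Fuchs equations}\label{sec.PF}

Let $\cD=\CC[z^{\pm1}]\langle\theta\rangle$, where $\theta=z\,d/dz$. We will show that the Mellin transforms of the equations of $\varphi_k$ and $\varphi_{k'}$ are complementary exterior powers of one difference module. This is the form that Hori's duality \cite{Hori} between $Sp(2k)$ and $Sp(2k')$ takes for periods.

\medskip
For $s\in\CC$ let $R_s=\CC[x_1,x_2]/(x_1+x_2-s)$. It is the ring of polynomials in $x=\frac12(x_1-x_2)$. Define commuting operators $R_{s+1}\to R_s$ by
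$$
T_1p=x_1^n\,p(x_1+1,x_2),\qquad T_2p=x_2^n\,p(x_1,x_2+1),
$$
and put $\partial=T_1-T_2$ and $T=\frac12(T_1+T_2)$. The operator $\partial$ reverses parity in $x$. Because $n$ is odd, it multiplies leading terms by $2x^n$. The quotient $H_s$ of the odd part of $R_s$ by the image of $\partial$ thus has the basis $x,x^3,\ldots,x^{2m-1}$. The operator $T$ induces a map $H_{s+1}\to H_s$ whose matrix is polynomial in $s$. We set $\widehat T=s^{-n}T$.

\begin{lemma}\label{module}
{\rm (a)} In the bases $(x/s)^{2a-1}$, the matrix of $\widehat T$ is regular at $s=\infty$. Its eigenvalues there are $\gamma_a=(-1)^a(2\cos\frac{\pi a}n)^{-n}$ for $1\leq a\leq m$.

{\rm (b)} In the bases $x^{2a-1}$ we have $\det\widehat T=\epsilon_m$.

{\rm (c)} There are pairings $\langle\,,\,\rangle_s$ between $H_s$ and $H_{1-s}$, polynomial in $s$, such that $\langle\widehat Tp,q\rangle_s=\langle p,\widehat Tq\rangle_{s+1}$. The number $\langle x^{2a-1},x^{2b-1}\rangle_s$ is zero for $a+b\leq m$, and is $-\frac12$ for $a+b=m+1$.
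\end{lemma}

\begin{proof}
Put $x=sy/2$. In the limit, $\widehat T$ is multiplication by $2^{-n}(1+y)^n$ on the odd part of $\CC[y]/((1+y)^n-(1-y)^n)$. Evaluation at $y=i\tan\frac{\pi a}n$ gives (a).

\smallskip
For $s\neq0$ the polynomials $x_1^n$ and $x_2^n$ are coprime, so $R_s=TR_{s+1}+\partial R_{s+1}$. Hence $\det T$ is a monomial in $s$. Now (b) follows from (a) and the identity $\prod_{a=1}^m2\cos\frac{\pi a}n=1$.

\smallskip
On $\CC((x^{-1}))$ the operator $\partial$ is invertible. Let $\Res$ denote the coefficient of $x^{-1}$, and let $q^*=q(1-x_1,1-x_2)$. Since $\Res$ is translation invariant, $\Res\big((T_ig)q^*\big)=-\Res\big(g\,(T_iq)^*\big)$. It follows that
$$
\langle p,q\rangle_s=\Res\big((\partial^{-1}p)\,q^*\big)
$$
vanishes when $p$ or $q$ is the image of a polynomial under $\partial$, and that $\langle Tp,q\rangle_s=-\langle p,Tq\rangle_{s+1}$. The sign disappears for $\widehat T$, because $(-s)^n=-s^n$. The values on monomials are read off from leading terms.
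\end{proof}

Let $\cH$ be the $\CC(s)$-vector space of rational sections $p(s)\in H_s$. It is a difference module, with $(\widehat Tp)(s)=\widehat T(p(s+1))$. We make $\bigwedge^k\cH$ into a $\cD$-module by
$$
\theta=-s,\qquad z=\epsilon_k\textstyle\bigwedge^k\widehat T,
$$
and we put $\mathbf e_k=x\wedge x^3\wedge\cdots\wedge x^{2k-1}$.

\begin{proposition}\label{irred}
The difference module $\bigwedge^k\cH$ is irreducible.
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the module obtained from $\CC[x_1]$ by inverting $T_1$, with $\theta=-x_1$ and $z=T_1$. It is the connection $\cD/\cD(\theta^n+z)$ on $\CC^*$. For odd $n$ its differential Galois group is $SL(n)$ by \cite{Katz1}, so $\bigwedge^2\mathcal K$ is a simple $\cD$-module. The tensor square of $\mathcal K$ over $\CC[z^{\pm1}]$ is obtained from $\CC[x_1,x_2]/\operatorname{Im}\partial$ by inverting $T$. Therefore
\begin{equation}\label{Kl}
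\CC(s)\otimes_{\CC[s]}\textstyle\bigwedge^2\mathcal K=(\cH,T).
\end{equation}
So $(\cH,T)$ is irreducible, and so is its rank one twist $(\cH,\widehat T)$.

\smallskip
It suffices to show that the difference Galois group $\mathsf G$ of $(\cH,\widehat T)$ contains $SL(m)$. We use three facts from \cite{PS}. The group $\mathsf G/\mathsf G^0$ is cyclic. Its characters correspond to modules of the form $\zeta^s$, with $\zeta$ a root of unity. Finally, $\mathsf G$ contains the formal Galois group at infinity. The numbers $|\gamma_a|$ of Lemma \ref{module}(a) are distinct, so $\cH$ is not isomorphic to its twist by $\zeta^s$ for any $\zeta\neq1$. By Clifford theory, $\mathsf G^0$ acts irreducibly. Over $\CC((s^{-1}))$ the module $\cH$ splits into rank one modules with formal solutions $\gamma_a^ss^{r_a}$. Hence the Lie algebra $\mathfrak g$ of $\mathsf G$ contains $X=\operatorname{diag}(\log|\gamma_a|)$.

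\smallskip
The sequence $\log|\gamma_a|$ is increasing and strictly convex. So the smallest positive eigenvalue of $\operatorname{ad}X$ on $\mathfrak{gl}(m)$ is simple, with eigenvector the matrix unit $E_{21}$. By irreducibility, the first basis vector generates the whole space under the positive eigenspaces of $\operatorname{ad}X$ in $\mathfrak g$. To reach the second basis vector we must have $E_{21}\in\mathfrak g$. An irreducible semisimple Lie algebra of matrices that contains a nilpotent of rank one is $\mathfrak{sl}(m)$ or $\mathfrak{sp}(m)$, see \cite[Chapter 1]{Katz2}. In the second case the spectrum of $X$ is symmetric about its mean. By strict convexity this forces $m=2$, and then the two algebras coincide.
\end{proof}

\begin{proposition}\label{ann}
The Picard-Fuchs equation of $\Omega_z$ is irreducible. The annihilators in $\cD$ of the class of $\Omega_z$, of $\varphi_k$ and of $\mathbf e_k$ coincide.
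\end{proposition}

\begin{proof}
By \cite{Deligne}, the variation of Hodge structure $H^{\nu-1}(\widetilde Z_z,\CC)$ is a direct sum of complex variations with irreducible monodromy. Since $h^{\nu-1,0}=1$ by Theorem \ref{main}(a), the class of $\Omega_z$ lies in one summand. So its equation is irreducible, and it has the same annihilator as its nonzero period $\varphi_k$.

\smallskip
For $d\geq0$ and $p\in R_{-d}$ put
$$
\psi_d(p)=(d!)^n\sum_{j\in\ZZ}\frac{p(-j-\varepsilon,\,j-d+\varepsilon)}{\Gamma(1+j+\varepsilon)^n\,\Gamma(1+d-j-\varepsilon)^n}\mod\varepsilon^n.
$$
Only $0\leq j\leq d$ contribute. The functional equation of $\Gamma$ gives $\psi_d(T_ip)=-d^n\psi_{d-1}(p)$ for $d\geq1$. Thus $\psi_d$ is defined on $H_{-d}$, and $\psi_d\widehat T=\psi_{d-1}$. Take the exterior product of the coefficients of $\varepsilon,\varepsilon^3,\ldots,\varepsilon^{2k-1}$ in $\psi_d$, multiply it by $(\epsilon_kz)^d$, and sum over large $d$. This defines a homomorphism of difference modules
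$$
\textstyle\bigwedge^k\cH\to\CC((z))/\CC[z^{\pm1}],\qquad\mathbf e_k\mapsto\pm\varphi_k.
$$
By Lemma \ref{cone}, some positive power of $h$ is a product of monomials of $\Phi$. By Proposition \ref{app.main}, infinitely many $c_d$ are then positive. So the homomorphism is nonzero, and it is injective by Proposition \ref{irred}.

\smallskip
It remains to see that $P\varphi_k$ cannot be a nonzero Laurent polynomial for $P\in\cD$. If it were, the irreducible connection generated by $\varphi_k$ would be trivial, and $\varphi_k$ would be a rational function. The image of our homomorphism would then have composition factors of rank one. This contradicts Proposition \ref{irred}, as $\binom mk\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
The exterior product and the pairing of Lemma \ref{module}(c) give isomorphisms
$$
\textstyle\bigwedge^kH_s\cong\big(\bigwedge^{k'}H_s\big)^\vee\cong\bigwedge^{k'}H_{1-s}.
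$$
The pairing is antitriangular with constant antidiagonal, so $\mathbf e_k$ goes to a constant multiple of $\mathbf e_{k'}$. By Lemma \ref{module}(b) and (c), the operator $\bigwedge^k\widehat T$ goes to $\epsilon_m(\bigwedge^{k'}\widehat T)^{-1}$. Denote by $z',\theta'$ the operators on $\bigwedge^{k'}\cH$. Since $\epsilon_k\epsilon_{k'}\epsilon_m=(-1)^{kk'}$, the isomorphism takes
$$
z\mapsto(-1)^{kk'}/z',\qquad\theta\mapsto-1-\theta'.
$$
We now apply Proposition \ref{ann} for $k$ and for $k'$. An operator $P(z,\theta)$ annihilates the class of $\Omega_z$ if and only if $P((-1)^{kk'}/z',-\theta')$ annihilates $z'\varphi_{k'}(z')$. So this series solves the Picard-Fuchs equation, and every solution of that equation is a period.
\end{proof}

The local monodromy can be read off from the matrix of the difference module.

\begin{lemma}\label{jordan}
Suppose that the matrix $A(s)$ of $z$ in an irreducible difference module is regular and invertible for $s\neq0$, and has elementary divisors $s^{r_i}$ at $s=0$. Let $v\neq0$ be a vector with constant coordinates such that $\cD v$ is regular singular at $z=0$. Then the monodromy of $\cD v$ at $z=0$ is unipotent, and the sizes of its Jordan blocks are the positive $r_i$.
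\end{lemma}

\begin{proof}
Let $O=\CC[[s]]$. A solution of $\cD v$ in $\CC((z))[\log z]$ is determined by its $z^0$ component. This is a $\CC[s]$-linear map from $\cD v$ to $\CC[\log z]\cong\CC((s))/O$, subject only to the condition that it kills $z^jv$ for $j\gg0$.

\smallskip
Let $L$ be the $O$-lattice spanned by the basis. The vector $z^jv$ lies in $L$ for $j\leq0$, and in $AL$ for $j>0$. By irreducibility, a nonzero polynomial multiple of each basis vector lies in $\cD v$. Applying large powers of $z^{\pm1}$, we see that for any $j_0>0$ the vectors $z^jv$ with $j\geq j_0$ generate $AL$, and those with $j\leq-j_0$ generate $L$. The space of solutions is therefore dual to
$$
(L+AL)/AL\cong\bigoplus_{r_i>0}O/s^{r_i},
$$
and the logarithm of the monodromy is a multiple of $s$. At a point $s\notin\ZZ$ the corresponding two lattices coincide, so there are no solutions with other exponents.
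\end{proof}

\begin{proof}[Proof of Theorem \ref{main.mon}]
The monodromy of $\mathcal K$ at $z=0$ is one unipotent block of size $n$. Its exterior square has blocks of sizes $2n+1-4a$ for $1\leq a\leq m$. By \eqref{Kl} and Lemma \ref{jordan}, these are the exponents of all $m$ elementary divisors of $T$. The exponents for $\bigwedge^k\widehat T$ are then the sums of $k$ distinct numbers of the form $n+1-4a$, that is, the numbers $\nu-4|\rho|$. Lemma \ref{jordan} and Proposition \ref{ann} give the statement at $z=0$. The statement at $z=\infty$ is the same one for $k'$, by the proof of Theorem \ref{main}(c).
\end{proof}

\section{Comments.}\label{sec.last}

We end with the questions that our argument leaves open.

\begin{remark}
One expects that $h^{p,q}_{st}(Z_z)=h_{st}^{\nu-1-p,q}(X_W)$ for all $p$ and $q$. Remark \ref{rem.hodge} concerns only the part of the cohomology that is generated by the volume form. The rest should come largely from the singularities of $Z_z$, which we have not resolved explicitly.
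\end{remark}

\begin{remark}
The pencils built from $SO(2k+1)$ and from $SO(2k'+1)$ have the same Picard-Fuchs equation after inversion of the parameter. We do not know whether they are birational, or whether they are birational to finite quotients of special linear sections, as in \cite{Rodland}.
\end{remark}

\begin{remark}
For $k=2$ the variety $X_W$ is smooth for all $n$, and the family $Z_z$ predicts its genus zero Gromov-Witten invariants. For singular $X_W$ one would first need a stringy version of these invariants.
\end{remark}

\section{Appendix}\label{Appendix}

Here we prove the constant term identity used in Sections \ref{sec.CY} and \ref{sec.PF}. We calculate in two ways the leading poles of
$$
I(s)=\int_{\RR_{>0}^N}e^{-\Phi}h^s.
$$
All integrals over positive orthants are taken with respect to the multiplicative Haar measure.

\begin{lemma}\label{lead}
For any $n>2k$, the integral converges for $\operatorname{Re}s>0$ and continues meromorphically to $\CC$. There is a constant $C\neq0$ such that for all $d\geq0$
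$$
\lim_{s\to-d}(s+d)^NI(s)=C\,\frac{(-1)^{nkd}}{(nkd)!}\CT(\Phi^{nkd}h^{-d}).
$$
\end{lemma}

\begin{proof}
Choose a complete unimodular fan such that no monomial of $\Phi$ changes sign on any of its cones. This cuts the orthant into cubes $(0,1]^N$. In the coordinates $x_i$ of a cube, the exponents of each monomial of $\Phi$ are all nonnegative or all nonpositive. Write $h=\prod x_i^{m_i}$.

\smallskip
If $x_i$ occurs in $\Phi$ with a negative exponent, the integrand decays exponentially as $x_i\to0$. Otherwise $m_i>0$ by Lemma \ref{cone}. Taylor expansion in the variables of the second kind gives the continuation, with poles of order at most the number of such variables. A pole of order $N$ thus requires $\Phi$ to be a polynomial on the cube. In that case a term $\prod x_i^{a_i}$ of $e^{-\Phi}$ contributes $\prod(a_i+sm_i)^{-1}$, which has a pole of order $N$ at $s=-d$ only for the term $h^d$. Such cubes exist because $\Phi$ is homogeneous of degree one. For the same reason $h^d$ occurs only in $\Phi^{nkd}$.
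\end{proof}

We need the class one Whittaker functions $\Psi_\sigma(\lambda)$ of $\mathfrak{so}(2k+1)$ and $\Psi^{\mathfrak{gl}_j}_\sigma(\lambda)$ of $\mathfrak{gl}(j)$, normalized by their Givental integrals as in \cite{BZ}. We write $\Gamma(\alpha\pm\sigma)$ for $\prod_{a=1}^k\Gamma(\alpha+\sigma_a)\Gamma(\alpha-\sigma_a)$, and $\Theta_j$ for $\Psi^{\mathfrak{gl}_j}_{(-\alpha,\ldots,-\alpha)}$, where $\alpha=s/2>0$. The following facts are known.
\begin{enumerate}
\item The function $\Psi_\sigma$ is entire and Weyl invariant in $\sigma$. It is positive and log-convex for real $\sigma$, and $|\Psi_\sigma|\leq\Psi_{\operatorname{Re}\sigma}$. It is an eigenfunction of
$$
\mathsf H=\sum_{l\leq k}(\lambda_l\partial_{\lambda_l})^2-2\sum_{l\leq k}\lambda_{l+1}/\lambda_l,\qquad\lambda_{k+1}=\tfrac12,
$$
with eigenvalue $\sum\sigma_a^2$, see \cite{GLO2}. For $\sigma_1>\cdots>\sigma_k>0$ it is, up to a factor, the only such eigenfunction for which $\lambda^{-\sigma}\Psi_\sigma$ is bounded and has a limit as all $\lambda_{l+1}/\lambda_l\to0$, see \cite{BO}.
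\item The transform with kernel $\Psi_\sigma$, $\sigma\in i\RR^k$, is an isometry of $L^2(\RR^k_{>0})$ with respect to a constant multiple of the Sklyanin measure \cite{STS,Wallach}
$$
d\varrho=\prod_a\sigma_a\sin2\pi\sigma_a\prod_{a<b}(\sigma_a^2-\sigma_b^2)(\cos2\pi\sigma_a-\cos2\pi\sigma_b)\,d\sigma.
$$
\item For $\sigma\in i\RR^k$ we have $\int\Theta_k\Psi_\sigma=\Gamma(\alpha\pm\sigma)^k/\Gamma(s)^{k(k-1)/2}$. This is a case of the Ishii-Stade identity \cite{IS}, in the form given in \cite{BZ}.
\item The Baxter operator of \cite{GLO1} satisfies
$$
\int\Big(\frac{|\mu|}{|\lambda|}\Big)^\alpha\exp\Big(-\sum_{l\leq j}\frac{\mu_l}{\lambda_l}-\sum_{l<j}\frac{\lambda_{l+1}}{\mu_l}\Big)\Theta_j(\lambda)=\Gamma(s)^j\,\Theta_j(\mu),
$$
where the integral is over $\lambda\in\RR_{>0}^j$.
\end{enumerate}

\begin{lemma}\label{MB}
For $s>0$, the integral $I(s)$ is a constant multiple of $\int_{i\RR^k}\Gamma(\frac s2\pm\sigma)^n\,d\varrho$.
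\end{lemma}

\begin{proof}
For $\lambda,\mu\in\RR^k_{>0}$ put $x_l=\mu_l/\lambda_l$ and $y_l=\lambda_{l+1}/\mu_l$. Consider the kernels
$$
K(\lambda,\mu)=\prod_{l\leq k}x_l^\alpha e^{-x_l-y_l},\qquad Q(\lambda,\lambda')=\int_\mu K(\lambda,\mu)K(\lambda',\mu).
$$
The operator $Q$ is a variant of the orthogonal Baxter operator of \cite{GLO1}. Integrate over the variables $\lambda(b),\mu(b)$ with $b<k$, using in turn (4) and the Givental recursion from $\Theta_j$ to $\Theta_{j+1}$. The result is the function $B=\Gamma(s)^{k(k-1)/2}\Theta_k$ of $\lambda(k)$. The other end is symmetric, so $I(s)=\int B\cdot Q^{n-2k}B$.

\smallskip
We claim that
\begin{equation}\label{pieri}
Q\Psi_\sigma=\Gamma(\alpha\pm\sigma)\Psi_\sigma\qquad\text{if all }|\operatorname{Re}\sigma_a|<\alpha.
\end{equation}
Differentiation, together with $x_ly_l=\lambda_{l+1}/\lambda_l$ and $y_lx_{l+1}=\mu_{l+1}/\mu_l$, gives
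$$
\mathsf H_\lambda K=\Big(\sum_{l\leq k}(\mu_l\partial_{\mu_l})^2-2\sum_{l<k}\frac{\mu_{l+1}}{\mu_l}-y_k^2-(2\alpha-1)y_k\Big)K.
$$
The operator on the right is symmetric, so $Q$ commutes with $\mathsf H$. Let $\alpha>\sigma_1>\cdots>\sigma_k>0$. If the factors $e^{-y_l}$ are omitted from $K$, then $Q$ multiplies $\lambda^\sigma$ by $\Gamma(\alpha\pm\sigma)$. This bounds $\lambda^{-\sigma}Q\Psi_\sigma$. The same estimate applies to the logarithmic derivatives of the kernel and justifies integration by parts. By dominated convergence, the limit of $\lambda^{-\sigma}Q\Psi_\sigma$ is $\Gamma(\alpha\pm\sigma)$ times the limit of $\lambda^{-\sigma}\Psi_\sigma$. The uniqueness in (1) now gives \eqref{pieri} for these $\sigma$. The general case follows by Weyl invariance, log-convexity and analytic continuation.

\smallskip
For $j\geq1$, the squared norm of $Q^jB$ is the integral $I(s)$ for $n=2k+2j$. It is finite by Lemma \ref{lead}. By (3) and \eqref{pieri}, the transform of $Q^jB$ converges absolutely and equals $\Gamma(\alpha\pm\sigma)^{k+j}$. It remains to apply (2) to the functions $QB$ and $Q^{n-2k-1}B$.
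\end{proof}

\begin{proposition}\label{app.main}
For all $d\geq0$ we have $\CT(\Phi^{nkd}h^{-d})=(nkd)!\,c_d/(d!)^{nk}$.
\end{proposition}

\begin{proof}
The density of $d\varrho$ is a product of two Vandermonde determinants. So by Lemma \ref{MB}, the function $I(s)$ is a constant multiple of the determinant of
$$
J_{ab}=\int_{i\RR}x^{2a-1}\,\Gamma(\tfrac s2+x)^n\,\Gamma(\tfrac s2-x)^n\,\sin2\pi x\,\cos^{b-1}2\pi x\;dx,\qquad a,b\leq k.
$$
We continue to $s=-d+2\eta$ with small $\eta>0$. The contour is pinched at the points $x=j-\frac d2$ for $0\leq j\leq d$. Up to a bounded term, we may replace it by short vertical segments through these points. Put $x=j-\frac d2+\varepsilon$ and use the reflection formula. This gives
$$
J_{ab}=(-1)^{d(n+b)}\int g_{a,d}(\varepsilon;\eta)\,\frac{\pi^{2n}\sin2\pi\varepsilon\,\cos^{b-1}2\pi\varepsilon}{\sin^n\pi(\eta+\varepsilon)\,\sin^n\pi(\eta-\varepsilon)}\,d\varepsilon+O(1),
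$$
where $g_{a,d}(\varepsilon;\eta)$ is holomorphic, is odd in $\varepsilon$, and equals $g_{a,d}(\varepsilon)$ at $\eta=0$. The signs contribute $(-1)^{nkd}\epsilon_k^d$ to the determinant. After removing them, we use column operations to replace $\cos2\pi\varepsilon$ by $\cos2\pi\varepsilon-1$.

\smallskip
Let $K_{cb}$ be the resulting integral with $\varepsilon^{2c-1}$ in place of $g_{a,d}$, for $c\leq k$. Up to a nonzero factor that depends only on $b$,
$$
K_{cb}\sim\eta^{2b+2c-1-2n}\int_{i\RR}\frac{y^{2b+2c-2}}{(1-y^2)^n}\,dy.
$$
These last integrals form a nondegenerate moment matrix. Hence $\det K\sim C'\eta^{-N}$, with $C'\neq0$ independent of $d$. The Taylor terms of $g_{a,d}$ beyond $\varepsilon^{2k-1}$ and the bounded terms contribute $o(\eta^{2b+2k-1-2n})$ to the $b$-th column. This contribution is $o(1)$ after multiplication by $K^{-1}$. Therefore
$$
\det J=(-1)^{nkd}\epsilon_k^d\,(\Delta_d+o(1))\det K.
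$$
We compare this with Lemma \ref{lead}, and fix the constant by taking $d=0$, where $\Delta_0=1$. The result is $\CT(\Phi^{nkd}h^{-d})=(nkd)!\,\epsilon_k^d\Delta_d$, as claimed.
\end{proof}

\end{document}
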